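\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\title{Estimating densities under strong mixing without a rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nonparametric estimators for time series are usually justified by assuming that the data are strongly mixing at a specified rate. Some assumption is needed, because no density estimator or classifier is consistent for all stationary ergodic processes. We show that the rate is not needed. Histogram and kernel density estimators on $\R^q$ with bandwidth $h_n\to0$ are strongly $L^1$ consistent for every stationary strongly mixing process with a marginal density if and only if $nh_n^q$ grows at least like a positive power of $n$. We also obtain rate-free consistency for partitioning and nearest neighbor regression, and for the empirical distribution of blocks whose length grows at the entropy limit. As an intermediate step, we compare the $L^1$ risks of dependent and independent samples, with an error that does not involve the number of bins. Under slow polynomial mixing, this comparison also improves the known rate of convergence of the histogram.
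\end{abstract}

\section{Introduction}

For independent observations, the basic theorems of nonparametric statistics ask almost nothing of the distribution. The histogram and the kernel estimator converge in $L^1$ to any density on $\R^q$, provided that $h_n\to0$ and $nh_n^q\to\infty$ \cite{AJ,Dev}. Local averaging rules attain the Bayes risk in any classification problem \cite{Stone,DGL}. One may therefore use these methods without knowing anything about the source. This freedom disappears when independence is weakened to ergodicity. Kernel estimators can then fail \cite{GL}, and in fact no density estimator \cite{AN} and no classifier \cite{Nobel} is consistent for all stationary ergodic processes.

Mixing conditions occupy the ground between these extremes. The weakest of the standard ones, and the one most often assumed, is \textbf{strong mixing} or $\alpha$-mixing. It requires each event in the past to be nearly independent of each event in the distant future. Absolute regularity, or $\beta$-mixing, requires more: the joint law of past and future must be close to the product law in total variation. Under $\beta$-mixing, blocks of data can be exchanged for independent copies \cite{Berbee,Yu}, and many consistency theorems carry over whatever the mixing rate \cite{ND}. Under strong mixing no such exchange is possible.

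Accordingly, the consistency theorems we know for strongly mixing samples either assume a rate or tie the tuning parameter to the mixing coefficients. This is so for density estimation \cite{Tran,GM,Bosq,Rio}, for local averaging \cite{Irle}, for support vector machines \cite{SHS}, and for recent robust methods \cite{LT}. (Regression is possible under much weaker conditions when the responses are noiseless or conditionally independent given the covariates \cite{Han}, but that excludes dependent noise.) For a histogram with $J$ bins, Rio's variance inequality \cite[Chapter 1]{Rio} bounds the stochastic $L^1$ error by a multiple of
\begin{equation}\label{eq:old}
\Big\{\frac Jn\Big(1+\sum_{k<n}\alpha(k)\Big)\Big\}^{1/2}.
\end{equation}
However slowly $J$ grows, there are mixing rates for which this diverges. To our knowledge it has remained open whether \emph{any} density estimator or classifier is consistent for all strongly mixing processes.

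We show that the ordinary estimators are, and for density estimation we determine exactly which bandwidths work. Our starting point is the analysis of histograms by McDonald, Shalizi and Schervish \cite{MSS}. To estimate $\beta$-mixing coefficients, they compare the $L^1$ error of a histogram with that of independent blocks, at a price which is free of the number of bins. They then reach the infinite past and future through finite windows of growing length. We keep both steps. For the first, we show that $L^1$ risk can be compared with the independent case using only $\alpha$, again at a price free of the number of bins. For the second, we approximate through finite windows a pair of weights which control all past--future correlations at once. This yields almost sure convergence.

Section~\ref{sec:main} defines the estimators and states our main results. Section~\ref{sec:L1} proves a general theorem which transfers $L^1$ convergence from independent to strongly mixing data, and Section~\ref{sec:proofs} deduces the main results from it. Section~\ref{sec:examples} works out two examples, the second of which shows that our bandwidth condition is necessary. Section~\ref{sec:disc} concludes.

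\section{Estimators and consistency results}\label{sec:main}

Here we fix notation and state the results, leaving their proofs to Sections~\ref{sec:proofs} and~\ref{sec:examples}. All sequences are indexed by $\mathbb Z$ and strictly stationary. We write $Z_{i:j}=(Z_i,\dots,Z_j)$, and $C$ denotes an absolute constant which may change from line to line.

\subsection{Definitions}

For $\sigma$-fields $\A$ and $\B$, put
\[
\alpha(\A,\B)=\sup_{A\in\A,\,B\in\B}|\P(A\cap B)-\P(A)\P(B)|,
\]
and let $\rho(\A,\B)$ be the supremum of the correlations between square-integrable $\A$-measurable and $\B$-measurable variables. Then $4\alpha\le\rho\le1$.

\begin{definition}[Strong mixing]
For $g\ge1$, let $\alpha(g)=\alpha(\sigma(Z_{-\infty:0}),\sigma(Z_{g:\infty}))$, and define $\rho(g)$ likewise. The sequence is \emph{strongly mixing} if $\alpha(g)\to0$, and \emph{$\rho$-mixing} if $\rho(g)\to0$.
\end{definition}

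A $\rho$-mixing sequence is strongly mixing, and a strongly mixing sequence is ergodic \cite{Bradley05}. We set $\omega(x)=x\log(1/x)$, with $\omega(0)=0$. This function increases on $[0,1/4]$.

\subsection{Constructing the estimators}

Let $X_t\in\R^q$ have marginal law $\mu$. Cut $\R^q$ into a grid of cubes of side $h_n$, and let $B(x)$ be the cube containing $x$. Let $K$ be a bounded probability density. The histogram and the kernel estimator are
\[
\widehat f_n(x)=\frac1{nh_n^q}\sum_{t=1}^n I(X_t\in B(x))
\qquad\text{and}\qquad
\widehat f_n(x)=\frac1{nh_n^q}\sum_{t=1}^n K\Big(\frac{x-X_t}{h_n}\Big).
\]

Suppose that we also observe responses $Y_t\in[0,1]$, and let $\eta(x)=\E[Y_0\mid X_0=x]$. The \emph{partitioning estimator} $\widehat\eta_n(x)$ averages those $Y_t$, $t\le n$, with $X_t\in B(x)$, and equals $0$ if there are none. The \emph{nearest neighbor estimator} averages the responses of the $k_n$ points closest to $x$ in Euclidean distance, with ties broken by any measurable rule.

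\subsection{Assumptions and main results}

Our first theorem makes no assumption about the smoothness of the density, about joint densities, or about the speed of mixing.

\begin{theorem}\label{thm:density}
Let $\widehat f_n$ be either density estimator, with deterministic $h_n\to0$. The following are equivalent.
\begin{enumerate}
\item[(i)] For some $\epsilon>0$, $nh_n^q\ge n^\epsilon$ for all large $n$.
\item[(ii)] $\int|\widehat f_n-f|\to0$ almost surely, for every strongly mixing sequence with a marginal density $f$.
\item[(iii)] $\int|\widehat f_n-f|\to0$ in probability, for every $\rho$-mixing sequence whose marginal density $f$ is uniform on $[0,1]^q$.
\end{enumerate}
\end{theorem}

Thus every bandwidth $h_n=n^{-\gamma}$ which works for independent data also works for all strongly mixing data. The same holds in regression.

\begin{theorem}\label{thm:regression}
Let $(X_t,Y_t)$ be strongly mixing, and let $\epsilon>0$. Then $\int|\widehat\eta_n-\eta|\,d\mu\to0$ almost surely for
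\begin{enumerate}
\item[(a)] the partitioning estimator, if $h_n\to0$ and $nh_n^q\ge n^\epsilon$, for arbitrary $\mu$;
\item[(b)] the nearest neighbor estimator, if $k_n/n\to0$ and $k_n\ge n^\epsilon$, provided that $\mu$ gives mass zero to every sphere.
\end{enumerate}
\end{theorem}

For binary responses, the excess risk of the classifier $I(\widehat\eta_n>1/2)$ is at most $2\int|\widehat\eta_n-\eta|\,d\mu$ \cite[Theorem 2.2]{DGL}. So part (a) gives a classifier which is strongly consistent for all strongly mixing processes.

We may also let the dimension grow with the sample. Marton and Shields \cite{MS} studied the next problem for $\beta$-mixing processes and identified the block length $(\log n)/H$ as the limit.

\begin{theorem}\label{thm:blocks}
Let $X_t$ be a strongly mixing sequence on a finite alphabet, with entropy rate $H$ in nats. Suppose that $d_n\to\infty$ and $d_n\le(\log n)/(H+\epsilon)$ for some $\epsilon>0$. Then, summing over words $w$ of length $d_n$,
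\[
\sum_w\Big|\frac1n\sum_{t=1}^nI(X_{t:t+d_n-1}=w)-\P(X_{1:d_n}=w)\Big|\to0\quad\text{almost surely}.
\]
\end{theorem}

When the mixing coefficients are known, we can give a finite-sample bound. Let $\mu_n$ be the empirical measure of $X_{1:n}$, and put $\Lambda(g)=1+16\sum_{k=1}^{g-1}\alpha(k)$.

\begin{theorem}\label{thm:rate}
For every measurable partition into $J$ cells $A$, and all $n\ge2$ and $g\ge1$,
\[
\E\sum_A|\mu_n(A)-\mu(A)|\le C\sqrt{\frac{J\Lambda(g)}n}+C\,\omega(\alpha(g))\log n+\frac{4g}n .
\]
\end{theorem}

In contrast to \eqref{eq:old}, the coefficients beyond lag $g$ are not multiplied by $J$.

\paragraph{Remarks on choosing the bandwidth.}
The tuning parameter may depend on the data. Fix $b>0$, and suppose that it is selected, by any rule, from a deterministic list of at most $n^b$ values. Suppose also that the smallest and largest values on the list satisfy the stated conditions. Then Theorem~\ref{thm:density}(ii) and Theorem~\ref{thm:regression} still hold, because Theorem~\ref{thm:transfer} below is uniform over such lists. This covers cross-validation over a grid.

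\section{$L^1$ convergence of smoothers}\label{sec:L1}

All of our estimators are built from averages of nonnegative functions with bounded integral, so we treat such averages in general. Let $Z_t$ take values in a measurable space $\mathcal Z$, and let $(S,\nu)$ be a $\sigma$-finite measure space. A \emph{smoother of width $d$} is a measurable $\kappa:\mathcal Z^d\times S\to[0,\infty)$ such that $\int\kappa(z,s)\,\nu(ds)\le1$ for all $z$. Define
\[
\bar\kappa(s)=\E\,\kappa(Z_{1:d},s),\qquad
L_n=\int\Big|\frac1n\sum_{t=1}^n\kappa(Z_{t:t+d-1},s)-\bar\kappa(s)\Big|\,\nu(ds),\qquad R_n=\E L_n .
\]
Let $R_n^*$ be the same risk when the $n$ windows are replaced by independent copies of $Z_{1:d}$.

We use three elementary facts. First, $L_n\le2$. Second, $nR_n$ is subadditive, by the triangle inequality. Third, $R^*_n$ is nonincreasing, since a sample mean is the average of its leave-one-out means.

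The main result of this section says that whatever succeeds with $n^{1-\epsilon}$ independent observations succeeds with $n$ strongly mixing ones.

\begin{theorem}\label{thm:transfer}
Let $Z$ be strongly mixing, $\epsilon\in(0,1)$ and $b>0$. For each $n$, let $\mathcal K_n$ be a set of at most $n^b$ smoothers of width $d_n$, where $\log d_n=o(\log n)$. If
\[
\max_{\kappa\in\mathcal K_n}R^*_{\lceil n^{1-\epsilon}\rceil}(\kappa)\to0,
\]
then $\max_{\kappa\in\mathcal K_n}L_n(\kappa)\to0$ almost surely.
\end{theorem}

The proof uses three lemmas. The first is a covariance inequality. The second replaces the blocking lemma of \cite{Yu,MSS} and controls expectations. The third converts convergence in mean into almost sure convergence.

The covariance inequality is a form of Grothendieck's theorem, and we claim no novelty for it. It is closely related to the Hilbert space inequality of Dehling and Philipp \cite[Lemma 2.2]{DP}, and to Bradley's theorem that strong mixing is $\rho$-mixing except on small sets \cite{Bradley90}.

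\begin{lemma}\label{lem:groth}
Suppose $\alpha(\A,\B)\le\alpha$. There are an $\A$-measurable $u\ge0$ and a $\B$-measurable $v\ge0$, with $\E u\le1$ and $\E v\le1$, such that
\[
|\Cov(F,G)|\le8\alpha\,(\E uF^2)^{1/2}(\E vG^2)^{1/2}
\]
for all bounded real $\A$-measurable $F$ and $\B$-measurable $G$.
\end{lemma}

\begin{proof}
Covariance is a bilinear form on $L^\infty(\A)\times L^\infty(\B)$ of norm at most $4\alpha$. Grothendieck's theorem \cite[Section 2]{Pisier} says that a bilinear form of norm $M$ on a product of two real $C(K)$ spaces is bounded by $K_GM\lambda(F^2)^{1/2}\lambda'(G^2)^{1/2}$. Here $\lambda$ and $\lambda'$ are positive functionals of norm one, and $K_G<2$. Every $L^\infty$ space is a $C(K)$ space, so this applies.

By the Yosida--Hewitt decomposition \cite{YH}, $\lambda(F)=\E uF+\lambda_0(F)$, where $u\ge0$, $\E u\le1$, and the positive functional $\lambda_0$ is carried by each of a sequence of sets $A_i\in\A$ with $\P(A_i)\to0$. Define $v$ and $B_i$ from $\lambda'$ in the same way. The claimed inequality then holds with $\Cov(FI_{A_i^c},GI_{B_i^c})$ on the left. Let $i\to\infty$.
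\end{proof}

For complex $F$ and $G$, put $\Cov(F,G)=\E FG-\E F\,\E G$. Splitting into real and imaginary parts gives the same inequality with $16\alpha$, $|F|^2$ and $|G|^2$. What matters below is that $u$ and $v$ do not depend on $F$ and $G$.

\begin{lemma}\label{lem:compare}
For a smoother of width one and integers $0\le r_0<r_1$,
\[
R_{2^{r_1}}\le R^*_{2^{r_0}}+C\,\omega(\alpha(1))\,\frac{r_1}{r_1-r_0}.
\]
\end{lemma}

We split the sample in half repeatedly, as is customary for $\rho$-mixing sums \cite{Ibr}. Each of the $r_1$ levels costs about $\alpha(1)$, which by itself would leave a factor $r_1$. However, different sample sizes use essentially different frequencies, so this total cost is shared among $r_1-r_0$ sample sizes.

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Write $\alpha=\alpha(1)$. If $\alpha=0$ the data are independent, so assume $0<\alpha\le1/4$. Points with $\bar\kappa(s)=0$ contribute nothing to the risks, and we discard them. Let $W_j(s)$ and $W'_j(s)$ be the sums of $\kappa(Z_t,s)$ over $1\le t\le2^j$ and over $2^j<t\le2^{j+1}$. Put
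\[
\phi_j(s,\lambda)=\E e^{i\lambda W_j(s)},\qquad
c_j=\phi_{j+1}-\phi_j^2=\Cov\big(e^{i\lambda W_j(s)}-1,\ e^{i\lambda W'_j(s)}-1\big).
\]
Since $|\phi_j|\le1$, induction gives
\begin{equation}\label{eq:telescope}
\big|\phi_r-\phi_0^{2^r}\big|\le\sum_{j<r}2^{r-j-1}|c_j| .
\end{equation}
Next, $\int_\R|e^{i\lambda w}-1|^2\lambda^{-2}d\lambda=2\pi|w|$, while $\int W_j\,d\nu$ and $\int W'_j\,d\nu$ are always at most $2^j$. Apply Lemma~\ref{lem:groth} to the $\sigma$-fields on the two sides of time $2^j$, and integrate using Cauchy--Schwarz and Fubini. This gives
\begin{equation}\label{eq:cj}
\iint|c_j(s,\lambda)|\,\frac{d\lambda}{\lambda^2}\,\nu(ds)\le32\pi\alpha\,2^j .
\end{equation}

The variable $\xi=W_r(s)/(2^r\bar\kappa(s))$ is nonnegative with mean one, so $\E|\xi-1|=2\E(1-|\xi|)_+$. Moreover,
\[
(1-|x|)_+=\frac1\pi\int_\R e^{i\theta x}\,\frac{1-\cos\theta}{\theta^2}\,d\theta .
\]
The same identities hold for independent data, with $\phi_0^{2^r}$ in place of $\phi_r$. Hence
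\[
R_{2^r}-R^*_{2^r}=\frac2\pi\int\bar\kappa(s)\int_\R\frac{1-\cos\theta}{\theta^2}\,\big(\phi_r-\phi_0^{2^r}\big)\Big(s,\frac\theta{2^r\bar\kappa(s)}\Big)\,d\theta\,\nu(ds).
\]
As $\int\bar\kappa\,d\nu\le1$, the range $|\theta|>1/\alpha$ contributes at most $6\alpha$. On the remaining range, use \eqref{eq:telescope} and substitute $\theta=2^r\bar\kappa(s)\lambda$. With $\chi(\theta)=(1-\cos\theta)I(|\theta|\le1/\alpha)$, we obtain
\begin{equation}\label{eq:oner}
R_{2^r}-R^*_{2^r}\le6\alpha+\frac2\pi\sum_{j<r}2^{-j-1}\iint\chi\big(2^r\bar\kappa(s)\lambda\big)\,|c_j(s,\lambda)|\,\frac{d\lambda}{\lambda^2}\,\nu(ds).
\end{equation}

For every $\theta$, we have $\sum_{r\in\mathbb Z}\chi(2^r\theta)\le C\log(1/\alpha)$. Indeed, the terms with $|2^r\theta|\le1$ are dominated by a geometric series, and at most $1+\log_2(1/\alpha)$ other terms are nonzero. Summing \eqref{eq:oner} over $r_0<r\le r_1$ and using \eqref{eq:cj} therefore gives
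\[
\sum_{r=r_0+1}^{r_1}\big(R_{2^r}-R^*_{2^r}\big)\le C\,\omega(\alpha)\,r_1 .
\]
Each term on the left is at least $R_{2^{r_1}}-R^*_{2^{r_0}}$, by the subadditivity of $nR_n$ and the monotonicity of $R_n^*$.
\end{proof}

Without a rate, the error probabilities supplied by Lemma~\ref{lem:compare} need not be summable. The next lemma gets around this by confining the strong dependence to one fixed set of times, whose frequency is governed by the ergodic theorem. For $E\in\sigma(Z_{1:m})$, let $E_t$ be the same event for $Z_{t:t+m-1}$.

\begin{lemma}\label{lem:rare}
Let $Z$ be strongly mixing, $\gamma\in(0,1)$ and $b>0$, and let $m=m_n\le2n^{1-\gamma}$ for large $n$. For each $n$, let $\mathcal E_n\subset\sigma(Z_{1:m})$ contain at most $n^b$ events. If $\max_{E\in\mathcal E_n}\P(E)\to0$, then
\[
\max_{E\in\mathcal E_n}\frac1n\sum_{t=1}^nI(E_t)\to0\quad\text{almost surely}.
\]
\end{lemma}

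\begin{proof}
Fix $\delta\in(0,1)$. Let $r=r_n$ be the largest even integer with $2^r\le n^{\gamma/2}$. Choose $p>6$ so large that $\sum_nn^b2^{-(p/2-3)r_n}<\infty$, and put $C_p=2^pp^{p/2}$. For $x,y\ge0$,
\begin{equation}\label{eq:power}
(x+y)^p\le e\,(x^p+y^p)+C_p(xy)^{p/2}.
\end{equation}
The first term suffices when $\min(x,y)\le\max(x,y)/p$, and the second suffices otherwise. Choose $g$ with $8\alpha(g)/\delta\le1/(2C_p)$. Take $n$ so large that $\P(E)/\delta\le1/(2C_p)$ for all $E\in\mathcal E_n$.

\emph{Finite windows.} Let $u$ and $v$ be given by Lemma~\ref{lem:groth} for $\sigma(Z_{-\infty:0})$ and $\sigma(Z_{g:\infty})$, and set
\[
u_\ell=\E[u\mid Z_{1-\ell:0}],\qquad v_\ell=\E[v\mid Z_{g:g+\ell-1}].
\]
These are nonnegative martingales in $\ell$. By Doob's inequality, the event
\[
D=\Big\{\sup_\ell\max(u_\ell,v_\ell)>1/\delta\Big\}
\]
has probability at most $2\delta$. A superscript $(c)$ will mean that a variable or event is evaluated on the shifted sequence $(Z_{t+c})_t$.

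\emph{Trees.} Put $w=m+g-1$. The \emph{node} $(s,j)$, of height $j\ge0$, consists of the times from $s$ to $s+2^jw-g$. For $j\ge1$, its children are $(s,j-1)$ and $(s+2^{j-1}w,j-1)$. The left child ends at time $c=s+2^{j-1}w-g$, the right child begins at time $c+g$, and they have a common length $\ell$. Call the node \emph{bad} if $\max(u^{(c)}_\ell,v^{(c)}_\ell)>1/\delta$, and \emph{good} otherwise. Leaves, the nodes of height zero, are good. Whether a node is bad depends only on the observations inside it, and if it is bad then $D^{(c)}$ occurs.

Fix $E\in\mathcal E_n$. Let $N^k(s,j)$ count the leaves $(t,0)$ below $(s,j)$ such that $E_t$ occurs and the path from $(s,j)$ to $(t,0)$, endpoints included, has at most $k$ bad nodes. In particular $N^{-1}=0$. Define
\[
F^k(s,j)=\big(N^k(s,j)-\delta2^j\big)_+,\qquad V_j^k=\E\big[F^k(s,j)^p\big].
\]
Then $F^k(s,j)$ depends only on the observations in the node, and Markov's inequality gives $\P(F^k(s,j)>0)\le\P(E)/\delta$.

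\emph{A moment recursion.} Use the subscripts $L$ and $R$ for the two children of $(s,j)$. If the node is good, then $F^k\le F^k_L+F^k_R$. If it is bad, then $F^k\le F^{k-1}_L+F^{k-1}_R$. Put
\[
G_L=(F_L^k)^{p/2}I(u_\ell^{(c)}\le1/\delta),\qquad G_R=(F_R^k)^{p/2}I(v_\ell^{(c)}\le1/\delta).
\]
Since $G_L$ depends only on the left child, $\E u^{(c)}G_L^2=\E u_\ell^{(c)}G_L^2\le V^k_{j-1}/\delta$. By Cauchy--Schwarz, $(\E G_L)^2\le V^k_{j-1}\P(E)/\delta$. The same bounds hold for $G_R$, with $v$ in place of $u$. So Lemma~\ref{lem:groth} gives
\[
\E\big[(F_L^kF_R^k)^{p/2}I(\text{good})\big]=\E G_LG_R\le\frac{\P(E)+8\alpha(g)}\delta\,V^k_{j-1}\le\frac{V^k_{j-1}}{C_p}.
\]
Use \eqref{eq:power} when the node is good, and $(x+y)^p\le2^{p-1}(x^p+y^p)$ when it is bad. This yields
\[
V_j^k\le(2e+1)V_{j-1}^k+2^pV_{j-1}^{k-1}.
\]
As $V_0^k\le1$ and $2e+2<8$, induction shows that $V_j^k\le8^j2^{pk}$. In particular,
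\[
\E\big[(2^{-r}F^{r/2}(s,r))^p\big]\le2^{-(p/2-3)r}.
\]
By Jensen's inequality, the average over $s=1,\dots,n$ obeys the same moment bound. Markov's inequality, a union bound and the Borel--Cantelli lemma now show that almost surely, for all large $n$ and all $E\in\mathcal E_n$,
\begin{equation}\label{eq:Fsmall}
\frac1n\sum_{s=1}^n2^{-r}F^{r/2}(s,r)\le\delta .
\end{equation}

\emph{Averaging over trees.} In the tree rooted at $(s,r)$, the number of leaves with more than $r/2$ bad ancestors is at most $(2/r)\sum2^{j}$. Here the sum runs over the bad nodes of the tree, and $j$ is the height of the node. Hence
\[
2^{-r}\sum_{i=0}^{2^r-1}I(E_{s+iw})\le2^{-r}F^{r/2}(s,r)+\delta+\frac2r\sum_{j=1}^r2^{j-r}\,\#\{\text{bad nodes of height }j\}.
\]
There are $2^{r-j}$ nodes of height $j$. For each of them, the time $c$ is $s$ plus a fixed offset between $0$ and $2^rw$. Averaging over $s=1,\dots,n$ and using \eqref{eq:Fsmall}, we find
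\[
\frac1n\sum_{t=1}^nI(E_t)\le\frac{2^rw}n+2\delta+\frac2n\sum_{c=1}^{n+2^rw}I(D^{(c)}).
\]
Now $2^rw=o(n)$, and $D$ depends on neither $n$ nor $E$. By the ergodic theorem, the right side converges almost surely to $2\delta+2\P(D)\le6\delta$. Let $\delta\to0$ along a sequence.
\end{proof}

We can now assemble the pieces. Lemma~\ref{lem:compare} shows that a stretch of data somewhat shorter than $n$ rarely has a large loss. Lemma~\ref{lem:rare} then shows that the observed path contains few such stretches.

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Put $m=\lceil n^{1-\epsilon/2}\rceil$. Let $r_0$ be the least integer with $2^{r_0}\ge n^{1-\epsilon}$, and $r_1$ the greatest with $2^{r_1}\le n^{1-3\epsilon/4}$. For large $n$, we have $r_0<r_1$ and $r_1/(r_1-r_0)\le5/\epsilon$.

Fix $g$, and let $G=g+d_n-1$. The windows $Z_{tG:tG+d_n-1}$, $t\in\mathbb Z$, form a stationary sequence whose lag-one coefficient is at most $\alpha(g)$. On this sequence, each $\kappa\in\mathcal K_n$ is a smoother of width one. Divide $\{1,\dots,m\}$ into arithmetic progressions of step $G$ and length $2^{r_1}$, leaving over fewer than $G2^{r_1}$ indices. Applying Lemma~\ref{lem:compare} to each progression gives
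\[
R_m(\kappa)\le R^*_{2^{r_0}}(\kappa)+\frac C\epsilon\,\omega(\alpha(g))+\frac{2G2^{r_1}}m .
\]
The first and last terms tend to zero, uniformly over $\mathcal K_n$. Since $g$ is arbitrary, $\max_\kappa R_m(\kappa)\to0$.

Let $L_{m,t}(\kappa)$ be the loss computed from the $m$ windows that start at times $t,\dots,t+m-1$. The average, over $t\le n$, of the corresponding estimates differs from the full-sample estimate by at most $2m/n$ in $L^1(\nu)$. So for any $\delta>0$,
\[
L_n(\kappa)\le\frac{2m}n+\frac1n\sum_{t=1}^nL_{m,t}(\kappa)\le\frac{2m}n+\delta+\frac2n\sum_{t=1}^nI\big(L_{m,t}(\kappa)>\delta\big).
\]
The event $\{L_{m,1}(\kappa)>\delta\}$ has probability at most $R_m(\kappa)/\delta$. For large $n$, it depends on at most $2n^{1-\epsilon/2}$ consecutive observations. By Lemma~\ref{lem:rare}, the last term therefore tends to zero almost surely, uniformly over $\mathcal K_n$. Let $\delta\to0$ along a sequence.
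\end{proof}

\section{Proofs of results in Section~\ref{sec:main}}\label{sec:proofs}

For the consistency theorems, it remains to bound risks under independence. Suppose that $\kappa\le M$ everywhere. The expected absolute error at $s$ is then at most $\min\{2\bar\kappa(s),(M\bar\kappa(s)/N)^{1/2}\}$ for a sample of size $N$. By Cauchy--Schwarz, every measurable $S_0\subset S$ satisfies
\begin{equation}\label{eq:iid}
R_N^*\le2\int_{S\setminus S_0}\bar\kappa\,d\nu+\sqrt{\frac{M\nu(S_0)}N}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Assume (i), with $\epsilon<1$. The estimator is the average of a smoother $\kappa_n$ of width one, with $\nu$ equal to Lebesgue measure and $M=O(h_n^{-q})$. The bias $\int|\bar\kappa_n-f|$ tends to zero, as one sees by approximating $f$ in $L^1$ by continuous functions of compact support. Take $N=\lceil n^{1-\epsilon/2}\rceil$, so that $M/N\to0$, and let $S_0$ be a large ball. Then \eqref{eq:iid} gives $R^*_N\to0$, and Theorem~\ref{thm:transfer} yields (ii).

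Clearly (ii) implies (iii). Proposition~\ref{prop:counter} below shows that (iii) implies (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regression}]
We may assume $\epsilon<1$. Again put $N=\lceil n^{1-\epsilon/2}\rceil$.

(a) For a bin $B$, let $T_n(B)=n^{-1}\sum_{t\le n}Y_tI(X_t\in B)$ and $T(B)=\E T_n(B)$. Let $\eta_n=T(B)/\mu(B)$ on each bin of positive mass. Since $0\le T_n\le\mu_n$,
\[
\int|\widehat\eta_n-\eta_n|\,d\mu\le\sum_B|T_n(B)-T(B)|+\sum_B|\mu_n(B)-\mu(B)|.
\]
Both sums are losses of smoothers, with $\nu$ the counting measure on bins and $M=1$. Let $S_0$ consist of the $O(h_n^{-q})$ bins which meet a large ball. Then \eqref{eq:iid} gives $R_N^*\to0$, so both sums tend to zero almost surely by Theorem~\ref{thm:transfer}. Finally, $\eta_n\to\eta$ in $L^1(\mu)$, by approximation with continuous functions of compact support.

(b) We use the reduction of Devroye, Gy\"orfi, Krzy\.zak and Lugosi \cite{DGKL}. Let $S_x$ be the smallest closed ball centered at $x$ with $\mu(S_x)=k_n/n$. Define
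\[
T_n(x)=\frac1{k_n}\sum_{t=1}^nY_tI(X_t\in S_x),\qquad U_n(x)=\frac1{k_n}\sum_{t=1}^nI(X_t\in S_x).
\]
The indices of the $k_n$ nearest neighbors either contain, or are contained in, the set of $t$ with $X_t\in S_x$. Hence $|\widehat\eta_n-T_n|\le|U_n-1|$, and $\E U_n=1$.

The cone covering lemma \cite[Lemma 11.1]{DGL} provides a constant $\gamma_q\ge1$ with the following property. For any $z$ and $a>0$, the set of $x$ for which the closed ball with center $x$ and radius $\|x-z\|$ has mass at most $a$ itself has mass at most $\gamma_qa$. Thus $\mu\{x:z\in S_x\}\le\gamma_qk_n/n$.

It follows that $T_n/\gamma_q$ and $U_n/\gamma_q$ are averages of smoothers, with $\nu=\mu$ and $M=n/k_n$. Taking $S_0=\R^q$ in \eqref{eq:iid} gives $R^*_N\le n^{-\epsilon/4}$. By Theorem~\ref{thm:transfer}, $\int(|T_n-\E T_n|+|U_n-1|)\,d\mu\to0$ almost surely.

Lastly, $\E T_n(x)$ is the $\mu$-average of $\eta$ over $S_x$, whose radius tends to zero for $x$ in the support of $\mu$. The Lebesgue--Besicovitch differentiation theorem and bounded convergence give $\E T_n\to\eta$ in $L^1(\mu)$.
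\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
The sum is the loss of the smoother $\kappa(z,w)=I(z=w)$, of width $d_n=O(\log n)$, with $\nu$ the counting measure. By the Shannon--McMillan theorem, there is a set $S_0$ of at most $e^{d_n(H+\epsilon/2)}$ words whose probability tends to one. Its size is at most $n^{1-2\epsilon'}$, where $\epsilon'=\epsilon/(4H+4\epsilon)$. So \eqref{eq:iid} gives $R^*_{\lceil n^{1-\epsilon'}\rceil}\to0$, and Theorem~\ref{thm:transfer} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Here we use alternating blocks, as in \cite{Yu,MSS}. Cut the sequence into blocks of length $g$. The odd-numbered blocks form a stationary sequence with lag-one coefficient at most $\alpha(g)$, and so do the even-numbered blocks. For a block $U$, let $\kappa(U,A)$ be the fraction of its observations that lie in the cell $A$.

Lemma~\ref{lem:groth} and Cauchy--Schwarz give $\sum_A|\Cov(I_A(X_0),I_A(X_k))|\le8\alpha(k)$. Therefore $\sum_A\operatorname{Var}\kappa(U,A)\le\Lambda(g)/g$, and the risk for $N$ independent blocks is at most $\{J\Lambda(g)/(gN)\}^{1/2}$.

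Let $e_n$ denote the expectation to be bounded, and put $n_r=2g2^r$. Apply Lemma~\ref{lem:compare}, with $r_0=r-1$ and $r_1=r$, to the odd and even blocks separately. This gives
\[
e_{n_r}\le2\sqrt{J\Lambda(g)/n_r}+C\,\omega(\alpha(g))\,r .
\]
For $r=0$ the same bound holds directly, as there is only one block of each kind. Now write $n$ as a sum of distinct numbers $n_r$ and a remainder smaller than $2g$. The result follows from the subadditivity of $ne_n$, since $\sum\sqrt{n_r}\le C\sqrt n$ and each $r\le\log_2n$.
\end{proof}

\section{Behavior in examples}\label{sec:examples}

We examine two situations. In the first, the mixing rate is known but slow. In the second, a process with repetitions on many time scales defeats any bandwidth that violates condition (i) of Theorem~\ref{thm:density}.

\subsection{Slow polynomial mixing}

Suppose that $\alpha(k)=O(k^{-a})$ with $0<a<1$, and that $J\le n$. The bound \eqref{eq:old} is of order $(Jn^{-a})^{1/2}$, which says nothing once $J\ge n^a$. Taking $g=\lceil(n/J)^{1/(1+a)}\rceil$ in Theorem~\ref{thm:rate} gives instead
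\[
\E\sum_A|\mu_n(A)-\mu(A)|=O\big((J/n)^{a/(1+a)}\log^2n\big).
\]
If $f$ is Lipschitz on $[0,1]^q$ and the bins tile this cube, the histogram has bias $O(h_n)$. With $h_n\asymp n^{-a/(1+a+aq)}$, we get
\[
\E\int|\widehat f_n-f|=O\big(n^{-a/(1+a+aq)}\log^2n\big).
\]
The best rate obtainable from \eqref{eq:old} is $n^{-a/(2+q)}$. For $q=1$ and $a=1/2$, the exponent improves from $1/6$ to $1/4$.

\subsection{A process with repetitions on many scales}

The building block is a sequence of rare events which come in large clusters, although its past and future are nearly uncorrelated.

\begin{lemma}\label{lem:renewal}
Let $0<\theta\le1/4$, and let $T\ge2$ be an integer. There is a $\rho$-mixing sequence $\zeta_t\in\{0,1\}$ with
\[
\rho(1)\le9\sqrt\theta,\qquad\P(\zeta_0=1)\ge\tfrac12\theta T^{\theta-1},\qquad\P\Big(\max_{1\le t\le T}\zeta_t=1\Big)\le2\theta .
\]
\end{lemma}

\begin{proof}
Let $\zeta$ be the indicator of a stationary renewal process whose waiting time $\tau$ has hazard
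\[
\P(\tau=t\mid\tau\ge t)=\theta/\min(t,T),\qquad t\ge1.
\]
The age of this process, capped at $T$, is a finite irreducible aperiodic Markov chain, so $\zeta$ is $\rho$-mixing. Put $S(t)=\P(\tau\ge t)$ and $\varpi=\P(\zeta_0=1)=1/\E\tau$.

For $t<T$, we have $(t+1)S(t+1)-tS(t)\ge(1-2\theta)S(t)\ge S(t)/2$. Summing gives $\sum_{t\le T}S(t)\le2TS(T)$. Also, $\sum_{t\ge T}S(t)=TS(T)/\theta$ and $S(T)\le T^{-\theta}$. Therefore
\[
TS(T)/\theta\le\E\tau\le2T^{1-\theta}/\theta .
\]
This gives the bound on $\varpi$. It also shows that the probability of a renewal in $[1,T]$, which is $\varpi\sum_{t\le T}S(t)$, is at most $2\theta$.

Let $1-A$ be the last renewal time at or before $0$, and $B$ the first renewal time after $0$. By the renewal property, $\rho(1)$ is the maximal correlation of $A$ and $B$. We have $\P(A=i,B=j)=\varpi\P(\tau=i+j-1)$ and $\P(A=i)=\P(B=i)=\varpi S(i)$. So $\rho(1)$ is the second singular value of the matrix
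\[
Q_{ij}=\frac\theta{\min(i+j-1,T)}\cdot\frac{S(i+j-1)}{\sqrt{S(i)S(j)}},\qquad i,j\ge1 .
\]
The block $i,j\ge T$ has rank one, so $\rho(1)$ is at most the sum of the norms of the other three blocks. For $i,j<T$, we have $0\le Q_{ij}\le2\theta/(i+j-1)$, and Hilbert's inequality bounds the norm by $2\pi\theta$. For $i<T\le j$, we have $Q_{ij}\le(\theta/T)(1-\theta/T)^{(j-T)/2}$, so the Hilbert--Schmidt norm is at most $\sqrt\theta$. The last block is the transpose of this one. Thus $\rho(1)\le2\pi\theta+2\sqrt\theta\le9\sqrt\theta$.
\end{proof}

\begin{proposition}\label{prop:counter}
Suppose that condition (i) of Theorem~\ref{thm:density} fails. Then there is a $\rho$-mixing sequence, with $f$ uniform on $[0,1]^q$, for which $\limsup_n\E\int|\widehat f_n-f|=2$.
\end{proposition}

\begin{proof}
Let $\theta_k=1/(4k)$. Choose $n_1<n_2<\cdots$ inductively, with $n_1\ge2$, and put $b_k=\lceil n_k^{(1-\theta_k/2)/q}\rceil$. Since (i) fails, we can arrange that
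\[
h_{n_k}^{-q}\ge n_k^{1-\theta_k/4},\qquad(2b_1\cdots b_{k-1})^q\le n_k^{\theta_k/4},\qquad\theta_kn_k^{\theta_k/2}\ge2k .
\]
The first two conditions imply that $s_k:=1/(b_1\cdots b_k)\ge h_{n_k}$.

To each $k$ and each \emph{letter} in $\{0,\dots,b_k-1\}^q$, attach an independent copy of the sequence in Lemma~\ref{lem:renewal}, with $\theta=\theta_k$ and $T=n_k$. Call the letter \emph{active} at time $t$ if its sequence equals $1$ then. Using fresh independent randomness, draw $\xi_t^k$ uniformly from the level-$k$ letters active at time $t$, or from all level-$k$ letters if none is active. Set
\[
X_t=\sum_{k\ge1}s_k\,\xi^k_t .
\]
By symmetry, the digits $\xi_t^k$, $k\ge1$, are uniform, and they are independent. So $X_t$ is uniform on $[0,1]^q$.

The Cs\'aki--Fischer theorem \cite[Section 5]{Bradley05} states that $\rho(\bigvee_i\A_i,\bigvee_i\B_i)=\sup_i\rho(\A_i,\B_i)$ whenever the $\sigma$-fields $\A_i\vee\B_i$ are independent. Hence $\rho_X(g)\le\sup_k\rho_k(g)$, where $\rho_k$ belongs to the level-$k$ renewal sequence. Each $\rho_k(g)$ tends to zero as $g\to\infty$, and $\rho_k(g)\le9\sqrt{\theta_k}$. So $X$ is $\rho$-mixing.

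Let $U_k$ be the union of the closed grid cubes of side $s_k$ in $[0,1]^q$ whose $k$th digit is active at some time in $[1,n_k]$. Its expected volume is at most $2\theta_k$. The probability that no level-$k$ letter is active at a given time is at most
\[
\exp\big(-b_k^q\theta_kn_k^{\theta_k-1}/2\big)\le e^{-k}.
\]
So the expected fraction of $X_{1:n_k}$ lying outside $U_k$ is at most $e^{-k}$.

Fix $R\ge1$, and let $U'_k$ be the set of points within sup-distance $Rh_{n_k}$ of $U_k$. Since $h_{n_k}\le s_k$, its expected volume is at most $2\theta_k(2R+1)^q$, which tends to zero. On the other hand, $\E\int_{U'_k}\widehat f_{n_k}\ge(1-e^{-k})c_R$. Here $c_R=1$ for the histogram, and $c_R=\int_{[-R,R]^q}K$ for the kernel estimator. Because
\[
\int|\widehat f_{n_k}-f|\ge2\int_{U'_k}(\widehat f_{n_k}-f),
\]
we get $\liminf_k\E\int|\widehat f_{n_k}-f|\ge2c_R$. Let $R\to\infty$.
\end{proof}

Since the loss is bounded by $2$, it cannot converge to zero in probability for this process. This completes the proof of Theorem~\ref{thm:density}.

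\section{Discussion}\label{sec:disc}

We have shown that strong mixing, with no rate, is enough for universal consistency in density estimation, bounded regression and classification. The impossibility theorems for ergodic processes therefore have no counterpart for strongly mixing ones. For density estimation, the whole price of the dependence is that the expected number of observations per bin, of order $nh_n^q$, must grow like some power of $n$, rather than merely diverge.

Several questions remain. We have not determined whether the logarithmic factors in Theorem~\ref{thm:rate} are needed, and we prove no minimax lower bound for the rate in Section~\ref{sec:examples}. Our regression result assumes bounded responses. Theorem~\ref{thm:transfer} also gives no rate, since it relies on the ergodic theorem.

Finally, the argument is specific to $L^1$ loss. The identity behind \eqref{eq:cj} represents the $L^1$ norm as a squared Hilbert norm, and this is what lets Grothendieck's theorem remove the number of bins. We do not know which other losses permit a comparison of this kind.

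\end{document}
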